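\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{An Exact Learning Threshold for\\ Inertial Coordination Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an inertial coordination game, agents respond to last period's aggregate play while they privately learn a fixed fundamental. For linear payoffs and Gaussian signals, Koh, Li and Uzui showed that risk dominance prevails when posterior precision is $O(t^{2-\epsilon})$ and fails when it is $\Omega(t^{2+\epsilon})$. We find the exact boundary: play returns to the risk-dominant action after every shock if and only if the posterior standard deviations have an infinite sum. This holds for general monotone payoffs and general priors, and for noise that is jointly log-concave or iid with any law of finite variance. For unrestricted additive noise we give a sufficient condition and a converse. We also prove that no criterion based on the speed of learning can be exact in that generality, because giving agents more information can restore risk dominance.
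\end{abstract}

\section{Introduction}

A rumor sends some depositors to their bank on Monday. By Tuesday the bank is weaker, and those who stayed home have a reason to follow. Meanwhile, everyone is finding out how sound the bank was to begin with. Does its soundness alone settle the outcome, or can Monday's rumor have a permanent effect?

\citet{klu}, henceforth KLU, introduced \emph{inertial coordination games} to study this question. In their model the gain from a risky action is linear in a fundamental and in last period's aggregate play. Agents start from a uniform prior and receive independent Gaussian signals. Let $\eta_t$ be the posterior standard deviation at date $t$. The main theorem of KLU says that limit play is risk dominant if $\eta_t^{-2}=O(t^{2-\epsilon})$ for some $\epsilon>0$, and that an initial shock leaves a permanent mark if $\eta_t^{-2}=\Omega(t^{2+\epsilon})$. It is silent on quadratic learning, on nearby rates, and on learning that alternates between fast and slow. It also leaves open whether the dividing line is special to the linear Gaussian model, where equilibrium reduces to a recursion for a single number.

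Our main result (Theorem~\ref{thm:main}) addresses both points. Play returns to the risk-dominant action after every shock \emph{if and only if}
\[
\sum_{t}\eta_t=\infty .
\]
Payoffs may be nonlinear or discontinuous, as in games of regime change, and the prior need not be uniform. The noise may be any jointly log-concave process, or any iid process of finite variance, including those with atoms. In the model of KLU we also find the exact rate at which an initial shock decays (Proposition~\ref{prop:gauss}).

The boundary case arises naturally. With iid uniform or exponential noise, precision grows quadratically, and risk dominance is selected. It is in fact selected for every iid noise whose density has bounded variation. But iid signals do not guarantee this outcome: with Gamma noise, it obtains exactly when the shape parameter is at least one (Corollary~\ref{cor:iid}).

Can the conditions on the noise be dropped altogether? For an arbitrary additive noise process we measure learning by the width of the best confidence interval. If the widths have an infinite sum at every confidence level, risk dominance is selected. If they have a finite sum at every level, shocks can be permanent (Theorem~\ref{thm:general}). No measure of speed can decide all the remaining cases. With the payoffs and prior of KLU, we construct an information structure under which history matters, and a \emph{more informative} one under which it does not (Theorem~\ref{thm:nonmono}).

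\textbf{Related literature.} The closest work is KLU, from whom we take the model and the question. Static global games select the risk-dominant action \citep{cvd}, and with a continuum of players they select the best response to a uniform belief about aggregate play \citep{ms}. We identify the learning processes under which this static prediction survives inertia. \citet{mst} allow general payoffs in dynamic global games, but work with a finite horizon. A related line of work asks whether growing private information about a finite state produces the higher-order beliefs, or the equilibria, needed for coordination \citep{cems,bcht,rtz}. Here the state is continuous, and the issue is how far contagion can travel along it.

Our proofs borrow several ideas. We use a potential \citep{msh}, as \citet{fmp} do to obtain noise-independent selection in static games, and like them we compare the game with a simpler one that has a uniform prior. Testing a potential against a small shift of the current profile is the method of \citet{yjnp} for spatially coupled recursions in coding theory. In those papers the environment is fixed. What we add is that perfect recall keeps a single potential monotone while information changes, and that its change in each period is bounded below by a multiple of a confidence width. Our persistence argument is a moving version of the $p$-belief arguments of \citet{msa} and \citet{mrs}. The statistical tools are classical: equivariant estimation \citep{pitman}, two-point lower bounds and fast rates for irregular densities \citep{ih}, and the median-of-batches device \citep{ny}.

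\section{Model}

\textbf{Payoffs.} At each date $t=1,2,\ldots$, each member of a unit mass of agents takes a risky or a safe action. The fundamental $\theta\in\R$ is fixed and unknown, and $\lambda_t(\theta)$ is the share of agents who take the risky action at date $t$ in state $\theta$. The gain from the risky action over the safe one at date $t$ is $u(\theta,\lambda_{t-1}(\theta))$.

\begin{assumption}[Payoffs]\label{as:pay}
The function $u:\R\times[0,1]\to\R$ is Borel and nondecreasing in each argument. Moreover:
\begin{itemize}
\item[(i)] $u(\underline\theta,1)<0<u(\bar\theta,0)$ for some states $\underline\theta,\bar\theta$;
\item[(ii)] for some $\theta^*$, the integral $\int_0^1u(\theta,l)\,dl$ is negative for $\theta<\theta^*$ and positive for $\theta>\theta^*$;
\item[(iii)] $u(y,\ell)>0$ for some $y<\theta^*$ and $\ell\in(0,1)$.
\end{itemize}
\end{assumption}

The \emph{risk-dominant} action is $RD(\theta):=\one\{\theta>\theta^*\}$. Part (iii) says that there is a coordination problem. We use it only to conclude that persistent shocks violate risk dominance. The assumption covers the \emph{linear payoffs} $u=\theta+\lambda-c$ of KLU, for which $\theta^*=c-1/2$. It also covers the regime-change payoffs $u=\one\{\theta+\lambda\ge1\}-c$ with $c\in(0,1)$, for which $\theta^*=c$.

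\textbf{Timing and Information.} Agents share a prior density $p$, which may be improper. Before acting at date $t$, agent $i$ privately sees $x_{it}=\theta+\eps_{it}$. She recalls her past signals and observes nothing else. The sequences $(\eps_{it})_{t\ge1}$ are iid across agents and independent of $\theta$, but may have any law and any dependence over time. We adopt the usual continuum law of large numbers and drop the index $i$. The symbols $\Pr$ and $\Ex$ always refer to the noise.

\begin{assumption}[Prior]\label{as:prior}
The density $p$ is bounded, continuous and strictly positive. For some $\kappa\ge0$ and $C<\infty$, we have $\Ex|\eps_1|^\kappa<\infty$ and $|u(\theta,l)|\,p(\theta)\le C(1+|\theta|^\kappa)$ for all $\theta,l$.
\end{assumption}

This keeps expected payoffs finite. When $|u|p$ is bounded, it puts no restriction on the noise.

\textbf{Limits and Learning.} An \emph{estimator} at date $t$ is a Borel function $\hat\theta(x_1,\ldots,x_t)$ that increases by $h$ when every signal increases by $h$. Its error $e=\hat\theta-\theta$ is a function of the noise alone. Let $\A_t$ be the $\sigma$-field generated by the differences $x_s-x_1=\eps_s-\eps_1$, $s\le t$. The set of errors of date-$t$ estimators is
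\[
\Err_t=\{\eps_1-b:\ b\text{ is }\A_t\text{-measurable}\}.
\]
We use two measures of the remaining uncertainty. For $q\in(0,1)$, let
\[
\eta_t:=\inf_{e\in\Err_t}(\Ex e^2)^{1/2},\qquad
w_t(q):=\inf\{r\ge0:\ \Pr(|e|\le r)\ge q\text{ for some }e\in\Err_t\}.
\]
Both are nonincreasing in $t$ and depend only on the noise. If $\eps_1$ has finite variance, then $\eta_t^2=\Ex\operatorname{Var}(\eps_1\mid\A_t)$ is the expected posterior variance under a uniform prior. So $\eta_t$ agrees with the notation of KLU for Gaussian noise. The \emph{width} $w_t(q)$ is the radius of the shortest fixed-length confidence interval with coverage $q$. It is always finite, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
w_t(q)\le \eta_t/\sqrt{1-q}.
\end{equation}

\begin{assumption}[Limit learning]\label{as:learn}
For every $q\in(0,1)$, $w_t(q)\to0$.
\end{assumption}

Assumptions~\ref{as:pay}--\ref{as:learn} hold throughout. The last one is automatic for iid noise (Lemma~\ref{lem:iid}).

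\textbf{Shocks.} A \emph{shock at date $T\ge0$} sets $\lambda_T$ equal to a commonly known Borel function from $\R$ to $[0,1]$. Play resumes at $T+1$. KLU study constant shocks at date $0$. We distinguish two long-run outcomes.
\begin{itemize}
\item \textbf{Risk dominance is selected} if, after every shock at every date and in every equilibrium, $\lambda_t(\theta)\to RD(\theta)$ for all $\theta\ne\theta^*$.
\item \textbf{Late shocks persist} if, for all $y\in\R$, $\ell\in(0,1)$ and $d>0$, there is $T_0$ such that the following holds in every equilibrium after a shock at any date $T\ge T_0$. If $u(y,\ell)>0$ and $\lambda_T\ge\ell$, then $\lambda_t(\theta)\to1$ for all $\theta\ge y+d$. If $u(y,\ell)<0$ and $\lambda_T\le\ell$, then $\lambda_t(\theta)\to0$ for all $\theta\le y-d$.
\end{itemize}
In the second case a late shock has almost the effect it would have under complete information. By Assumption~\ref{as:pay}(iii), the two outcomes exclude each other.

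\section{Equilibrium law of motion}

\textbf{Dynamics of beliefs and play.} Agents are atomless, so each maximizes her current expected payoff. Fix any date-$t$ estimator $\hat\theta$, with error $e$. An agent's information consists of $\hat\theta$ and $\A_t$. By Bayes' rule, when $\hat\theta=x$ her expected gain has the sign of
\begin{equation}\label{eq:gain}
G_t(x):=\Ex\big[\,u\big(x-e,\lambda_{t-1}(x-e)\big)\,p(x-e)\ \big|\ \A_t\big].
\end{equation}
Here $x$ is held fixed, and we integrate against a fixed regular conditional law of $\eps_1$ given $\A_t$. The value $G_t(\hat\theta)$ does not depend on which estimator is used.

An \emph{equilibrium} is a sequence of Borel strategies $a_t(x_1,\ldots,x_t)\in[0,1]$ such that $a_t=1$ when $G_t(\hat\theta)>0$, $a_t=0$ when $G_t(\hat\theta)<0$, and
\[
\lambda_t(\theta)=\Ex\,a_t(\theta+\eps_1,\ldots,\theta+\eps_t).
\]
Equilibria are built forward from the shock, and the only freedom is in breaking ties. In general there is no scalar sufficient statistic, and $\lambda_t$ need not be monotone.

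\begin{example}[The Gaussian benchmark]\label{ex:gauss}
The model of KLU has linear payoffs, $p\equiv1$, independent $\eps_t\sim N(0,\sigma_t^2)$ and a constant shock $\lambda_0$. Then $\eta_t^{-2}=\sum_{s\le t}\sigma_s^{-2}$. Let $\Phi$ be the standard normal distribution function and let $A_t:=(\eta_{t-1}^2+\eta_t^2)^{1/2}$. Lemma~1 of KLU states that $\lambda_t(\theta)=\Phi((\theta-\mu_t^*)/\eta_t)$, where
\begin{equation}\label{eq:lom}
\mu_1^*=c-\lambda_0,\qquad \mu_t^*+\Phi\Big(\frac{\mu_t^*-\mu_{t-1}^*}{A_t}\Big)=c\quad(t\ge2).
\end{equation}
While the threshold $\mu_t^*$ stays away from $c-1/2$, its steps are of order $A_t$. This suggests that what matters is the total distance $\sum_t\eta_t$. \hfill$\diamondsuit$
\end{example}

\begin{example}[An early shock can be erased]\label{ex:erase}
Keep linear payoffs, $p\equiv1$ and a constant shock $\lambda_0$. Let the $\eps_t$ be iid and equal to $\pm2$ with equal probability. An agent who has seen two different signals knows $\theta$. The others have mass $2^{1-t}$, and their posterior mean equals their signal. At any $\theta\in[c-1,c]$, half of them have mean above $c$ and take the risky action, and half have mean below $c-1$ and take the safe one. So $\lambda_1=1/2$ on this interval. By induction, $\lambda_t=1-2^{-t}$ on $(c-1/2,c]$ and $\lambda_t=2^{-t}$ on $[c-1,c-1/2)$. Limit play is therefore risk dominant for every $\lambda_0$, although $\eta_t^2=2^{3-t}$. \hfill$\diamondsuit$
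\end{example}

Example~\ref{ex:erase} explains why we allow shocks at every date. With non-Gaussian noise, the first signals can wipe out a date-$0$ shock however fast agents learn afterwards.

\section{Characterization of limit play}

Call the noise \emph{regular} if it satisfies at least one of the following conditions.
\begin{itemize}
\item[(R1)] For every $t$, the vector $(\eps_1,\ldots,\eps_t)$ has a log-concave density.
\item[(R2)] The $\eps_t$ are iid with finite variance.
\item[(R3)] The $\eps_t$ are independent, with finite variances $\sigma_t^2$ and Fisher informations $I_t$ such that $\sup_t\sigma_t^2I_t<\infty$.\footnote{That is, $\eps_t$ has a density $f_t$ with $\sqrt{f_t}$ absolutely continuous, and $I_t=4\int((\sqrt{f_t})')^2$. Rescaled independent draws from one law with finite variance and finite Fisher information satisfy (R3). Under (R3), $\eta_t$ is within a constant factor of $(\sum_{s\le t}\sigma_s^{-2})^{-1/2}$, by \eqref{eq:cheb} and the proof of Lemma~\ref{lem:reg}.}
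\end{itemize}
All proofs are in Appendix~\ref{app}.

\begin{theorem}\label{thm:main}
Suppose the noise is regular.
\begin{itemize}
\item[(i)] If $\sum_t\eta_t=\infty$, then risk dominance is selected.
\item[(ii)] If $\sum_t\eta_t<\infty$, then late shocks persist, so risk dominance is not selected.
\end{itemize}
Part (ii) holds without regularity.
\end{theorem}

Payoffs determine the state $\theta^*$ at which the selected action switches. Neither payoffs nor the prior affect whether selection takes place. In the Gaussian benchmark, the criterion applies to each date-$0$ shock separately and comes with a rate.

\begin{proposition}[Decay of an initial shock]\label{prop:gauss}
In Example~\ref{ex:gauss}, let $\lambda_0\in[0,1]$ with $\lambda_0\neq1/2$. Then
\[
\Big|\mu_t^*-\big(c-\tfrac12\big)\Big|\cdot\prod_{s=2}^t\big(1+\sqrt{2\pi}\,A_s\big)
\]
converges to a strictly positive, finite limit. Hence limit play equals $RD$ almost everywhere if and only if $\sum_t\eta_t=\infty$. Otherwise it equals $1-RD$ on a nonempty open interval of states.
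\end{proposition}

This contains both parts of Theorem~1 of KLU.\footnote{Their part (ii) also needs $\lambda_0\ne1/2$, since $\lambda_0=1/2$ gives $\mu_t^*=c-1/2$ at every date.} The boundary lies slightly above quadratic growth: if $\eta_t^{-2}$ is of order $t^2(\log t)^a$, risk dominance is selected exactly when $a\le2$. At the quadratic rate $\eta_t=\sigma/t$, the distance of $\mu_t^*$ from $c-1/2$ is asymptotic to a constant times $t^{-2\sqrt\pi\sigma}$.

\textbf{Arbitrary noise.} Theorem~\ref{thm:main} follows from a result that needs no regularity.

\begin{theorem}\label{thm:general}
For any noise process, the following hold.
\begin{itemize}
\item[(i)] Let $q\in(0,1)$ and $y\in\R$ satisfy
\[
\sum_tw_t(q)=\infty\qquad\text{and}\qquad\int_0^1u\big(y,(l-q)^+\big)\,dl>0 .
\]
Then, after every shock and in every equilibrium, $\lambda_t(\theta)\to1$ for all $\theta>y$. If $\sum_tw_t(q)=\infty$ for every $q\in(0,1)$, then risk dominance is selected.
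\item[(ii)] If $\sum_tw_t(q)<\infty$ for every $q\in(0,1)$, then late shocks persist. Moreover, given $(y,\ell,d)$, one can take $T_0=0$ once the noise is multiplied by a small enough constant $\sigma>0$.
\end{itemize}
\end{theorem}

For regular noise, each series $\sum_tw_t(q)$ converges if and only if $\sum_t\eta_t$ does, so the two parts cover all cases.

\textbf{Intuition for Theorems~\ref{thm:main} and~\ref{thm:general}.} Think of $\lambda_t$ as a front that separates states where most agents play safe from states where most play risky. An agent who is nearly sure that the state lay on the risky side of yesterday's front plays risky today. So the front can recede by only about one confidence width per period. If the widths are summable, a front created at a late date barely moves.

For the other direction, we follow a potential in place of a threshold. Agents can always repeat yesterday's strategies, because they recall yesterday's signals. As a result, best responses improve the potential whatever new information arrives. Agents can also shift yesterday's strategies by $w_{t-1}(q)$. At any state this changes the action of at most a share $q$ of them, for otherwise their cutoffs would define a confidence interval better than the best one. When $q$ is small, the gain from the shift is therefore about $w_{t-1}(q)\int_0^1u(\theta,l)\,dl$, where $\theta$ is the position of the front. The potential is bounded. So if the widths have an infinite sum, the front cannot stay away from $\theta^*$.

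For iid signals, the characterization needs no regularity.

\begin{corollary}[IID signals]\label{cor:iid}
Suppose the $\eps_t$ are iid, with any law.
\begin{itemize}
\item[(i)] Risk dominance is selected if $\sum_tw_t(1/2)=\infty$. Otherwise late shocks persist.
\item[(ii)] If the noise has a density of bounded variation, risk dominance is selected.
\item[(iii)] Suppose the noise is positive, with a nonincreasing density on $(0,\infty)$ and distribution function $F$. Then risk dominance is selected if and only if $\int_0^1dh/F(h)=\infty$.
\end{itemize}
\end{corollary}

Part (ii) covers normal, logistic, Laplace, uniform and exponential noise. It also covers Cauchy noise whenever Assumption~\ref{as:prior} holds. Gamma noise with shape $\alpha\ge1$ falls under part (ii). For $\alpha<1$ it falls under part (iii) with $F(h)$ of order $h^\alpha$, so late shocks persist. By Theorem~\ref{thm:general}(ii), date-$0$ shocks then persist too if the scale of the noise is small.

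\section{When speed is not enough}

One would like a single notion of slow learning that characterizes risk dominance for all noise processes. Any such notion should be monotone: if agents learn slowly, they still learn slowly after some of their information is removed. No such characterization exists.

\begin{theorem}\label{thm:nonmono}
Take linear payoffs and $p\equiv1$. There are two noise processes, I and II, that satisfy Assumptions~\ref{as:prior} and~\ref{as:learn} and have the following properties.
\begin{itemize}
\item[(i)] At every date, an agent's signals under I are a function of her signals under II.
\item[(ii)] Under both, $\sum_t\eta_t=\infty$, and $\sum_tw_t(q)=\infty$ if and only if $q>1/2$.
\item[(iii)] Under I, any date-$0$ shock $\lambda_0\ge5/8$ gives $\lambda_t(\theta)\to1$ for all $\theta>c-9/16$. Under II, risk dominance is selected.
\end{itemize}
\end{theorem}

Process I shows that regularity cannot be deleted from Theorem~\ref{thm:main}(i). Process II shows that divergence at every confidence level is not necessary for selection.

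Under I, agents have an estimate that is almost exact with probability one half. They all use the same cutoff, so aggregate play has a near jump, and this holds the front in place. Under II, each agent also learns how large her error is in the event that her estimate is wrong. Agents with different news use different cutoffs. This smooths out the jump and lets the front move.

\section{Concluding Remarks}

With regular noise, a coordination game with inertia forgets every shock exactly when estimation errors have an infinite sum. The exponent two found by KLU is the point at which this series starts to converge. For general noise, the shape of beliefs can matter as well as their precision.

We leave two questions open. First, we do not classify the noise processes whose widths are summable at some confidence levels but not at others. Theorem~\ref{thm:nonmono} shows that both outcomes occur among them and that a classification cannot be monotone in information. Second, outside the Gaussian benchmark our general persistence result concerns late shocks or small noise. Example~\ref{ex:erase} shows that some such restriction is needed under (R2). We do not know whether it is needed under (R1) with linear payoffs and a uniform prior.

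\appendix
\section{Omitted proofs}\label{app}

Sections~\ref{app:local} and~\ref{app:general} prove Theorem~\ref{thm:general}. Section~\ref{app:main} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:iid}. Sections~\ref{app:gauss} and~\ref{app:nonmono} can be read separately.

Replacing $u(\theta,l)$, $p(\theta)$, $\eps_t$ and $\lambda_t(\theta)$ by $-u(-\theta,1-l)$, $p(-\theta)$, $-\eps_t$ and $1-\lambda_t(-\theta)$ swaps the two actions. It preserves the widths and all assumptions other than Assumption~\ref{as:pay}(iii), which the proof of Theorem~\ref{thm:general} does not use. We call this \emph{reflection}.

\subsection{Localization}\label{app:local}

The first lemma lets us argue as if the prior were uniform and the noise bounded.

\begin{lemma}\label{lem:local}
Let $N>0$, $\zeta\in(0,1/2)$ and $\rho_0\in(0,1]$. There are $\rho\in(0,\rho_0]$, a date $S$, an estimator $\hat\theta$ with error $e\in\Err_S$, and events $J_t\in\A_t$ for $t\ge S$, with the following properties. Write $\tP:=\Pr(\,\cdot\mid|e|\le\rho)$.
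\begin{itemize}
\item[(i)] $\Pr(|e|>\rho)\le\zeta$ and $\Pr(J_t^c)\le\zeta$. On $J_t$, $\Pr(|e|>\rho\mid\A_t)\le\zeta$.
\item[(ii)] Whatever $\lambda_{t-1}$ is, an agent in $J_t$ with $\hat\theta=x\in[-N,N]$ plays risky at date $t$ if
\begin{equation}\label{eq:test}
\tE\big[u\big(x-e,\lambda_{t-1}(x-e)\big)\mid\A_t\big]\ge\zeta .
\end{equation}
\end{itemize}
If the noise is multiplied by a small enough $\sigma>0$, one can take $S=1$.
\end{lemma}

\begin{proof}
Let $M$ bound $|u|$ on $[-N-1,N+1]\times[0,1]$. Let $\omega$ be the modulus of continuity of $p$ on $[-N-1,N+1]$, and let $p_0>0$ be its minimum there. By Assumption~\ref{as:prior} there is $C_N$ such that $|u(x-z,l)|p(x-z)\le C_N(1+|z|^\kappa)$ for $|x|\le N$ and all $z,l$. Choose $\rho\in(0,\rho_0]$ and $\delta\in(0,\zeta]$ with
\begin{equation}\label{eq:errors}
C_N\delta/p_0+M\omega(\rho)/p_0+M\delta<\zeta .
\end{equation}

We first find $S$ and $e\in\Err_S$ such that $Z:=(1+|e|^\kappa)\one\{|e|>\rho\}$ has $\Ex Z\le\delta^2$. Pick $n$ with $\Ex[(1+|2\eps_1|^\kappa)\one\{|\eps_1|>n\}]\le\delta^2/2$. By Assumption~\ref{as:learn}, there are $S$ and an $\A_S$-measurable $b$ with $(1+(2n)^\kappa)\Pr(|\eps_1-b|>\rho)\le\delta^2/2$. Let $e$ be $\eps_1$ minus the projection of $b$ onto $[-n,n]$. If $|\eps_1|\le n$, then $|e|\le\min\{|\eps_1-b|,2n\}$. Otherwise $|e|\le2|\eps_1|$. Hence $\Ex Z\le\delta^2$. For the rescaled noise, $e=\sigma\eps_1$ has this property for small $\sigma$ by dominated convergence, so $S=1$ works.

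Let $J_t:=\{\Ex[Z\mid\A_t]\le\delta\}$. Part (i) follows from Markov's inequality and $Z\ge\one\{|e|>\rho\}$. For part (ii), we pass from $G_t(x)/p(x)$ to the left side of \eqref{eq:test} in three steps. We discard the event $|e|>\rho$, replace $p(x-e)/p(x)$ by $1$, and divide by $\Pr(|e|\le\rho\mid\A_t)$. On $J_t$, the three changes are bounded by the three terms of \eqref{eq:errors}. So \eqref{eq:test} implies $G_t(x)>0$.
\end{proof}

On the $\tP$-null event where $\Pr(|e|\le\rho\mid\A_t)=0$, we take the $\tP$-conditional law of $e$ to be the point mass at $0$. That law is then always supported in $[-\rho,\rho]$.

\subsection{Theorem~\ref{thm:general}}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Fix a shock at date $T$, an equilibrium, and a state $\theta_0>y$. Raising $\bar\theta$ if needed, assume $\bar\theta\ge\theta_0$. Let $N:=\max\{|y|,|\bar\theta|\}+3$. The expression
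\begin{equation}\label{eq:cont}
\int_0^1u\big(y,(l-q)^+\big)\,dl=q\,u(y,0)+\int_0^{1-q}u(y,l)\,dl
\end{equation}
is continuous in $q$. So, writing $\bar q:=q/(1-\zeta)$, every small enough $\zeta>0$ satisfies $\zeta\le u(\bar\theta,0)$, $\bar q+2\zeta<1$, and
\[
\gamma:=\int_0^1g\big((l-\bar q)^+\big)\,dl>0,\qquad\text{where } g(l):=u\big(y,(l-2\zeta)^+\big)-\zeta .
\]
Fix such a $\zeta$. The function $g$ is nondecreasing and bounded. So $\Gamma(l):=\int_0^lg$ is convex, and $\Gamma(1)\ge\gamma$. Let $\|g\|:=\sup|g|$, and choose $\rho_0\in(0,1]$ with
\begin{equation}\label{eq:rho}
(5+8\|g\|/\gamma)\rho_0<\theta_0-y .
\end{equation}
Apply Lemma~\ref{lem:local}, and increase $S$ if needed so that $S>T$. Since $\Pr(|e|\le\rho)\ge1-\zeta>q$, we have $w_t(q)\le\rho$ for $t\ge S$.

\textbf{Step 1: an auxiliary process.} Let $K:=[y+\rho,\bar\theta+1]$. A \emph{date-$t$ cutoff} is an $\A_t$-measurable random variable $k$ with values in $K$. Its \emph{profile} is the nondecreasing function
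\[
\Lambda^k(\theta):=\tP(\theta+e>k).
\]
Every profile equals $0$ for $\theta\le y$ and $1$ for $\theta>\bar\theta+2$. We define cutoffs $k_t$, with profiles $\Lambda_t$, starting from $k_S:=\bar\theta+1$. For $t>S$, let
\[
H_t(x):=\tE\big[g(\Lambda_{t-1}(x-e))\mid\A_t\big],\qquad k_t:=\inf\{x\in K:H_t(x)\ge0\},
\]
with $k_t:=\bar\theta+1$ if the set is empty. Because $H_t$ is nondecreasing, $k_t$ is $\A_t$-measurable, and for $x\in K$,
\begin{equation}\label{eq:sign}
H_t(x)\ge0\ \text{ if }x>k_t,\qquad H_t(x)<0\ \text{ if }x<k_t .
\end{equation}

Let $z:=\inf\{\theta:g(\Lambda_{t-1}(\theta))\ge0\}\in[-\infty,\infty]$. Then $H_t(x)\ge0$ for $x>z+\rho$, and $H_t(x)<0$ for $x<z-\rho$. Let $m_t$ be the projection of $z$ onto $K$, and let $m_S:=\bar\theta+1$. The number $m_t$ is deterministic, and for all $t\ge S$,
\begin{equation}\label{eq:narrow}
|k_t-m_t|\le\rho,\qquad
\Lambda_t(\theta)=\one\{\theta>m_t\}\ \text{ whenever }|\theta-m_t|>2\rho .
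\end{equation}

\textbf{Step 2: comparison with equilibrium.} We show by induction that for $t\ge S$,
\begin{equation}\label{eq:compare}
\lambda_t(\theta)\ge\Lambda_t(\theta)-2\zeta\qquad\text{for all }\theta\in[y,\bar\theta+2].
\end{equation}
Consider an agent in $J_t$ with $\hat\theta=x\in(k_t,N]$. If $x>\bar\theta+1$, then $x-e\ge\bar\theta$ under $\tP$, so \eqref{eq:test} holds. Otherwise $t>S$, $x\in K$, and $x-e\in[y,\bar\theta+2]$ under $\tP$. Monotonicity of $u$ and the induction hypothesis give
\[
u\big(x-e,\lambda_{t-1}(x-e)\big)\ge g(\Lambda_{t-1}(x-e))+\zeta .
\]
So \eqref{eq:test} follows from \eqref{eq:sign}. In both cases the agent plays risky. Hence, for $\theta\in[y,\bar\theta+2]$,
\[
\lambda_t(\theta)\ge\Pr\big(J_t\cap\{|e|\le\rho,\ \theta+e>k_t\}\big)\ge(1-\zeta)\Lambda_t(\theta)-\zeta ,
\]
which gives \eqref{eq:compare}.

\textbf{Step 3: the potential is monotone.} Define the bounded sequence
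\[
V_t:=\int_y^{\infty}\big[\Gamma(1)-\Gamma(\Lambda_t(\theta))\big]\,d\theta .
\]
Let $t>S$ and let $k$ be any date-$t$ cutoff. Substituting $x=\theta+e$ and conditioning on $\A_t$ gives
\[
\int g(\Lambda_{t-1})\,(\Lambda_t-\Lambda^k)\,d\theta
=\tE\int_K H_t(x)\big(\one\{x>k_t\}-\one\{x>k\}\big)\,dx\ \ge0,
\]
where the inequality follows from \eqref{eq:sign}. Convexity of $\Gamma$ then gives
\begin{equation}\label{eq:pot}
V_{t-1}-V_t\ \ge\ \int g(\Lambda_{t-1})\,(\Lambda_t-\Lambda_{t-1})\,d\theta\ \ge\ \int g(\Lambda_{t-1})\,(\Lambda^k-\Lambda_{t-1})\,d\theta .
\end{equation}
Since $\A_{t-1}\subseteq\A_t$, we may take $k=k_{t-1}$. Thus $V_t$ is nonincreasing.

\textbf{Step 4: the gain from a shift.} We claim that for $t>S$,
\begin{equation}\label{eq:shift}
m_{t-1}\ge y+3\rho\quad\Longrightarrow\quad V_{t-1}-V_t\ge\gamma\,w_{t-1}(q).
\end{equation}
Write $v:=w_{t-1}(q)\le\rho$ and $\Lambda:=\Lambda_{t-1}$. By Step 3 we may assume $v>0$. By \eqref{eq:narrow}, $k:=k_{t-1}-v$ takes values in $K$, so it is a date-$t$ cutoff. Its profile is $\Lambda(\cdot+v)$.

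For each fixed $\theta$, the variable $e':=e-k_{t-1}+\theta+v/2$ belongs to $\Err_{t-1}$. Since $v/2<w_{t-1}(q)$, we have $\Pr(|e'|\le v/2)<q$. Therefore
\[
\Lambda(\theta+v)-\Lambda(\theta)=\tP(\theta\le k_{t-1}-e<\theta+v)\le\frac{\Pr(|e'|\le v/2)}{1-\zeta}\le\bar q .
\]
As $g$ is nondecreasing, it follows that
\[
g(\Lambda(\theta))\big(\Lambda(\theta+v)-\Lambda(\theta)\big)\ge\int_{\Lambda(\theta)}^{\Lambda(\theta+v)}g\big((l-\bar q)^+\big)\,dl .
\]
For each $l\in(0,1)$, the set $\{\theta:\Lambda(\theta)<l\le\Lambda(\theta+v)\}$ is an interval of length $v$. By Fubini's theorem, the right side integrates over $\theta$ to $\gamma v$. With \eqref{eq:pot}, this proves \eqref{eq:shift}.

\textbf{Step 5: conclusion.} The sequence $V_t$ is bounded and $\sum_tw_t(q)=\infty$. So \eqref{eq:shift} forces $m_{t_1}<y+3\rho$ at some date $t_1\ge S$. By \eqref{eq:narrow}, for every $t\ge S$,
\[
\big|V_t-\Gamma(1)(m_t-y)\big|\le4\rho\|g\| .
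\]
For $t\ge t_1$ we have $V_t\le V_{t_1}$, and hence $m_t-y\le3\rho+8\rho\|g\|/\gamma$. By \eqref{eq:rho}, $m_t+2\rho<\theta_0$, so $\Lambda_t(\theta_0)=1$. By \eqref{eq:compare}, $\lambda_t(\theta_0)\ge1-2\zeta$ for all $t\ge t_1$. Since $\zeta$ can be taken arbitrarily small, $\lambda_t(\theta_0)\to1$.

Finally, suppose $\sum_tw_t(q)=\infty$ for every $q$. For any $y>\theta^*$, the expression \eqref{eq:cont} is positive for small $q$. So $\lambda_t(\theta)\to1$ for every $\theta>\theta^*$. By reflection, $\lambda_t(\theta)\to0$ for every $\theta<\theta^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
By reflection it suffices to treat the case $u(y,\ell)>0$. Fix $d>0$.

\textbf{Step 1.} Let $N\ge\max\{|y|,|\bar\theta|\}+3$, and let $M$ bound $|u|$ on $[-N-1,N+1]\times[0,1]$. Let $\zeta>0$ be small enough that
\[
\zeta\le u(\bar\theta,0),\qquad1-4\zeta\ge\ell,\qquad(1-2\zeta)\,u(y,\ell)-2\zeta M\ge\zeta .
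\]
We claim that there is $T_0$ such that, for all $T\ge T_0$ and $y'\ge y$,
\begin{equation}\label{eq:persist}
\lambda_T\ge\ell\text{ on }[y',\bar\theta+2]\ \Longrightarrow\ \lambda_t\ge1-4\zeta\text{ on }[y'+\tfrac d2,N-1]\text{ for all }t>T .
\end{equation}

Apply Lemma~\ref{lem:local} with $\rho_0=1$. Let $r_t:=w_t(1-\zeta^2)+\sigma2^{-t}$, where $\sigma$ is the factor multiplying the noise ($\sigma=1$ if there is no rescaling). Choose date-$t$ estimators $\hat\theta_t$ whose errors satisfy $\Pr(|e_t|>r_t)\le\zeta^2$. The event $J_t':=\{\Pr(|e_t|>r_t\mid\A_t)\le\zeta\}$ has probability at least $1-\zeta$. Choose $T_0\ge S-1$ with $\sum_{t>T_0}2r_t\le d/2$. Each $r_t$ is proportional to $\sigma$, so for small $\sigma$ we can take $S=1$ and $T_0=0$.

Set $y_T:=y'$ and $y_t:=y_{t-1}+2r_t$ for $t>T$. Suppose $\lambda_{t-1}\ge\ell$ on $[y_{t-1},\bar\theta+2]$. Consider an agent in $J_t\cap J_t'$ with $\hat\theta=x\in[-N,N]$ and $\hat\theta_t=x'\ge y_{t-1}+r_t$. If $x>\bar\theta+1$, then \eqref{eq:test} holds as before.

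Suppose instead that $x\le\bar\theta+1$. The difference $e-e_t$ is $\A_t$-measurable, and for this agent it equals $x-x'$. So the state $x-e$ in \eqref{eq:test} equals $x'-e_t$. Under $\tP$, it lies in $[y_{t-1},\bar\theta+2]$ whenever $|e_t|\le r_t$. Moreover,
\[
\tP(|e_t|>r_t\mid\A_t)\le\zeta/(1-\zeta)\le2\zeta .
\]
The left side of \eqref{eq:test} is therefore at least $(1-2\zeta)u(y,\ell)-2\zeta M\ge\zeta$. In both cases the agent plays risky.

At a state $\theta\in[y_t,N-1]$, this applies to every agent in $J_t\cap J_t'$ with $|e|\le\rho$ and $|e_t|\le r_t$. Hence $\lambda_t\ge1-4\zeta\ge\ell$ on $[y_t,N-1]$, which contains $[y_t,\bar\theta+2]$. Induction on $t$, together with $y_t\le y'+d/2$, proves \eqref{eq:persist}.

\textbf{Step 2.} Fix one admissible pair $(N,\zeta)$ and its date $T_0$. After a shock $\lambda_T\ge\ell$ at a date $T\ge T_0$, \eqref{eq:persist} with $y'=y$ gives $\lambda_t\ge\ell$ on $[y+d/2,\bar\theta+2]$ for all $t>T$. We can now apply \eqref{eq:persist} again from a sufficiently late date, with $y'=y+d/2$, with $N$ as large and $\zeta$ as small as we like. This gives $\lambda_t(\theta)\to1$ for every $\theta\ge y+d$.
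\end{proof}

\subsection{Theorem~\ref{thm:main} and Corollary~\ref{cor:iid}}\label{app:main}

For $h>0$, let $\tau_t(h)$ be the total variation distance between the laws of $(x_1,\ldots,x_t)$ at states $0$ and $h$. If $e\in\Err_t$ and $2r<h$, then
\[
\Pr(|e|\le r)\le\Pr(e\le r)-\Pr(e+h\le r)\le\tau_t(h).
\]
Consequently,
\begin{equation}\label{eq:tv}
\tau_t(h)<q\quad\Longrightarrow\quad w_t(q)\ge h/2 .
\end{equation}
Let $\Delta_t$ be the difference of two copies of $\eps_1$ that are conditionally independent given $\A_t$. If $\eps_1$ has finite variance, then
\begin{equation}\label{eq:delta}
\eta_t^2=\tfrac12\Ex\Delta_t^2=\int_0^\infty h\,\Pr(|\Delta_t|>h)\,dh .
\end{equation}

\begin{lemma}\label{lem:reg}
Under (R1) or (R3), there is $c_0>0$ such that $w_t(q)\ge c_0\,q\,\eta_t$ for all $t$ and $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:tv}, it suffices to bound $\tau_t(h)$ by a constant times $h/\eta_t$.

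\textbf{Case (R1).} Let $f(a,z)$ be the joint density of $\eps_1$ and the vector $z$ of differences $\eps_s-\eps_1$, $2\le s\le t$. It is log-concave, and a change of state shifts only the first coordinate. So
\[
O(h):=1-\tau_t(h)=\iint\min\{f(a,z),f(a-h,z)\}\,da\,dz .
\]
The integrand is log-concave in $(a,z,h)$. Integrating out some variables of a log-concave function leaves a log-concave function \citep{prekopa}, so $O$ is log-concave. It is also continuous, with $O(0)=1$ and $O(h)\to0$ as $h\to\infty$. Choose $r>0$ with $O(r)=1/2$. Then $O(h)\ge2^{-h/r}$ for $h\le r$, and $O(h)\le2^{-h/r}$ for $h\ge r$. The first bound gives $\tau_t(h)\le h/r$ for all $h>0$.

For fixed $z$, the function $f(\cdot,z)$ is unimodal. So there is $b$ such that $f(a-h,z)\le f(a,z)$ for almost all $a<b$, with the reverse inequality for almost all $a>b$. Thus $\int\min\{f(a,z),f(a-h,z)\}\,da$ is the mass of $f(\cdot,z)$ outside $[b-h,b]$. If $|\Delta_t|>h$, at least one of the two copies lies outside this interval. Integrating over $z$ gives $\Pr(|\Delta_t|>h)\le2O(h)$. By \eqref{eq:delta},
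\[
\eta_t^2\le\frac{r^2}2+2\int_0^\infty h\,2^{-h/r}\,dh\le9r^2 .
\]
Hence $\tau_t(h)\le3h/\eta_t$.

\textbf{Case (R3).} Let $\bar\eta_t:=(\sum_{s\le t}\sigma_s^{-2})^{-1/2}$ and $C_0:=\sup_s\sigma_s^2I_s$. The precision-weighted average of the $x_s-\Ex\eps_s$ is an estimator, so $\eta_t\le\bar\eta_t$. By the Cauchy--Schwarz inequality, $\|\sqrt{f_s}-\sqrt{f_s(\cdot-h)}\|_2^2\le h^2I_s/4$. Equivalently, the affinity $\int\sqrt{f_s\,f_s(\cdot-h)}$ is at least $1-h^2I_s/8$. Affinities multiply over independent coordinates. So the affinity $\alpha$ of the two joint laws satisfies $1-\alpha\le h^2\sum_{s\le t}I_s/8$. The standard bound $\tau_t(h)\le\sqrt{1-\alpha^2}$ now gives
\[
\tau_t(h)\le\sqrt{2(1-\alpha)}\le\frac{\sqrt{C_0}\,h}{2\bar\eta_t}\le\frac{\sqrt{C_0}\,h}{2\eta_t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:iid}
Let the $\eps_t$ be iid. Then Assumption~\ref{as:learn} holds. If $\sum_tw_t(q)<\infty$ for one $q\in(0,1)$, then:
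\begin{itemize}
\item[(i)] $\sum_tw_t(q')<\infty$ for every $q'\in(0,1)$;
\item[(ii)] $\sum_t\eta_t<\infty$, provided that $\eps_1$ has finite variance.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta_t(r):=\inf_{e\in\Err_t}\Pr(|e|>r)$. We first show that for $q\in(0,1)$ and $1\le m\le t$,
\begin{equation}\label{eq:boost}
r>w_{\lfloor t/m\rfloor}(q)\quad\Longrightarrow\quad\beta_t(r)\le2\exp(-mq^2/2).
\end{equation}
Take an estimator based on $\lfloor t/m\rfloor$ signals whose error satisfies $\Pr(|e|\le r)\ge q$. Let $\alpha:=\Pr(e<-r)$, so that $\Pr(e\le r)\ge\alpha+q$. Apply the estimator to $m$ disjoint batches of signals and report the $j$-th smallest result, where $j:=\lceil m(\alpha+q/2)\rceil$. This is a date-$t$ estimator. Its error is below $-r$ only if at least $m(\alpha+q/2)$ batch errors are below $-r$. Its error is above $r$ only if fewer than $m(\alpha+q/2)$ batch errors are at most $r$. Each event requires a binomial count with $m$ trials to deviate from its mean by at least $mq/2$ in a given direction. This has probability at most $\exp(-mq^2/2)$ \citep{hoeffding}, which proves \eqref{eq:boost}.

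For any $r>0$, some interval of length $r$ has positive probability under the law of $\eps_1$. So $w_1(q)<r$ for some $q>0$. Taking $m=t$ in \eqref{eq:boost} gives $\beta_t(r)\to0$, and Assumption~\ref{as:learn} follows.

\textbf{Part (i).} Choose $m$ with $2\exp(-mq^2/2)<1-q'$. Then $w_t(q')\le w_{\lfloor t/m\rfloor}(q)$ for $t\ge m$, and
\begin{equation}\label{eq:blocks}
\sum_{t\ge m}w_{\lfloor t/m\rfloor}(q)=m\sum_{n\ge1}w_n(q)<\infty .
\end{equation}

\textbf{Part (ii).} For any $e\in\Err_t$, $\Delta_t$ is also a difference of two copies of $e$. So $\Pr(|\Delta_t|>2r)\le2\beta_t(r)$, and \eqref{eq:delta} gives $\eta_t^2\le8\int_0^\infty r\beta_t(r)\,dr$. Let $t\ge2$. Put $r_0:=0$ and $r_m:=w_{\lfloor t/m\rfloor}(q)$ for $1\le m\le t$. Let $b(r):=\Pr(|\eps_1|>r)$, and fix $R\ge w_1(q)$ with $b(R)\le1/8$.

By \eqref{eq:boost}, $\beta_t\le2\exp(-(m-1)q^2/2)$ on $(r_{m-1},r_m]$, and $\beta_t\le2\exp(-tq^2/2)$ on $(r_t,R]$. For $r>R$, use the $\lceil t/2\rceil$-th smallest signal as the estimator. Its error exceeds $r$ in absolute value only if at least $t/2$ of the $|\eps_s|$ do. So $\beta_t(r)\le(4b(r))^{t/2}\le2^{3-t/2}b(r)$. Combining the three ranges,
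\[
\frac{\eta_t^2}{8}\le\sum_{m=1}^t\exp\Big(-\frac{(m-1)q^2}2\Big)\,w_{\lfloor t/m\rfloor}(q)^2+R^2\exp\Big(-\frac{tq^2}2\Big)+2^{2-t/2}\,\Ex\eps_1^2 .
\]
Take square roots term by term and sum over $t$. By \eqref{eq:blocks}, the first group of terms contributes at most $\sum_mm\exp(-(m-1)q^2/4)\cdot\sum_nw_n(q)<\infty$. The other two give convergent geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the noise is regular and $\sum_t\eta_t=\infty$, then $\sum_tw_t(q)=\infty$ for every $q$, by Lemma~\ref{lem:reg} or Lemma~\ref{lem:iid}(ii). So Theorem~\ref{thm:general}(i) applies. If $\sum_t\eta_t<\infty$, then $\sum_tw_t(q)<\infty$ for every $q$, by \eqref{eq:cheb}. So Theorem~\ref{thm:general}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
\textbf{Part (i).} By Lemma~\ref{lem:iid}(i), the series $\sum_tw_t(q)$ converge for every $q$ or for none. Apply Theorem~\ref{thm:general}.

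\textbf{Part (ii).} Independence gives $\tau_t(h)\le t\tau_1(h)$. If the density $f$ has total variation $W$, then $\tau_1(h)=\frac12\|f-f(\cdot-h)\|_1\le Wh/2$. By \eqref{eq:tv}, $w_t(1/2)\ge1/(2Wt)$, which has an infinite sum.

\textbf{Part (iii).} Here $\tau_1(h)=F(h)$. By \eqref{eq:tv}, $w_t(1/2)>r$ whenever $tF(3r)<1/2$. Conversely, the error of the estimator $\min_{s\le t}x_s$ is positive and exceeds $r$ with probability at most $\exp(-tF(r))$. So $w_t(1/2)\le r$ whenever $tF(r)\ge1$. The count $n(r):=\#\{t:w_t(1/2)>r\}$ therefore satisfies
\[
\frac1{2F(3r)}-1\le n(r)\le\frac1{F(r)},
\]
and it vanishes for $r\ge w_1(1/2)$. Since $\sum_tw_t(1/2)=\int_0^\infty n(r)\,dr$, the claim follows from part (i).
\end{proof}

\subsection{Proposition~\ref{prop:gauss}}\label{app:gauss}

\begin{proof}
By symmetry, let $\lambda_0>1/2$. Put $d_t:=c-1/2-\mu_t^*$, so that $d_1\in(0,1/2]$. Equation \eqref{eq:lom} reads
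\[
d_{t-1}=d_t+A_t\,\Phi^{-1}(1/2+d_t).
\]
The two terms on the right both have the sign of $d_t$. So $0<d_t<d_{t-1}$ for all $t\ge2$, and in particular $d_2<1/2$. By convexity and Taylor's theorem, there is $C_1$ such that
\[
\sqrt{2\pi}\,d\le\Phi^{-1}(1/2+d)\le\sqrt{2\pi}\,d+C_1d^2\qquad\text{for }d\in[0,d_2].
\]
Let $P_t:=\prod_{s=2}^t(1+\sqrt{2\pi}A_s)$. For $t\ge2$,
\[
0\le\log\frac{d_{t-1}P_{t-1}}{d_tP_t}\le C_1A_td_t\le\frac{C_1}{\sqrt{2\pi}}\,(d_{t-1}-d_t).
\]
The right side has a finite sum, so $d_tP_t$ decreases to a strictly positive limit.

Since $\sqrt2\,\eta_t\le A_t\le\sqrt2\,\eta_{t-1}$, we have $P_t\to\infty$ if and only if $\sum_t\eta_t=\infty$. This is therefore equivalent to $d_\infty:=\lim_td_t=0$. Finally, $\eta_t\to0$ by Assumption~\ref{as:learn}. So $\lambda_t(\theta)$ tends to $1$ for $\theta>c-1/2-d_\infty$ and to $0$ for $\theta<c-1/2-d_\infty$. If $d_\infty>0$, limit play differs from $RD$ on $(c-1/2-d_\infty,\,c-1/2)$.
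\end{proof}

\subsection{Theorem~\ref{thm:nonmono}}\label{app:nonmono}

\begin{proof}
\textbf{Step 1: construction.} For $n\ge3$, let $s_n:=2^{-n^2}$. Divide the dates into consecutive \emph{epochs} $n=3,4,\ldots$, where epoch $n$ has $1/s_n$ dates. Let $B_n$ be uniform on $\{0,1\}$ and $U_n$ uniform on $[0,1]$, all independent. Put
\[
\eps_1:=\sum_{n\ge3}s_nB_nU_n .
\]
Under I, an agent in epoch $n$ knows $x_1$ and $(B_m,U_m)_{m<n}$. Under II, she also knows $U_n$ if $n\ge4$. To obtain additive signals, for $t\ge2$ let $\eps_t-\eps_1$ be a one-to-one Borel encoding in $[0,1]$ of the variables $B_m,U_m$ known at date $t$. This gives part (i).

Let $e_t:=\eps_1-\Ex[\eps_1\mid\A_t]$, so that an agent's posterior mean is $\theta+e_t$. In epoch $n$,
\[
e_t=s_nY_n+R_n,\qquad R_n:=\sum_{m>n}s_m\big(B_mU_m-\tfrac14\big),
\]
where $Y_n=B_nU_n-1/4$ under I, and $Y_n=(B_n-1/2)U_n$ under II for $n\ge4$. We have $|R_n|\le s_{n+1}$ and $|e_t|\le s_n$. So Assumption~\ref{as:learn} holds. Assumption~\ref{as:prior} holds with $\kappa=1$.

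\textbf{Step 2: widths.} In epoch $n$, the error $s_nB_nU_n+R_n$ is attainable under both processes. Hence $w_t(1/2)\le s_{n+1}$, and $\sum_tw_t(1/2)\le\sum_ns_{n+1}/s_n<\infty$.

Under II, for $n\ge4$, every error has the form $e=s_nB_nU_n+R_n-b$, where $(b,U_n)$ is independent of $B_n$. If $|e|\le r$, then $|s_nB_nU_n-b|\le r+s_{n+1}$. This can hold for both values of $B_n$ only if $s_nU_n\le2(r+s_{n+1})$. So $\Pr(|e|\le r)\le1/2+(r+s_{n+1})/s_n$, and
\[
w_t(q)\ge(q-1/2)s_n-s_{n+1}.
\]
The same bound holds under I, which has fewer estimators. Thus $\sum_tw_t(q)=\infty$ for $q>1/2$, and $\sum_t\eta_t=\infty$ by \eqref{eq:cheb}. This gives part (ii).

\textbf{Step 3: ceilings.} Call $k$ a \emph{ceiling} at date $t$ if every agent whose posterior mean exceeds $k$ plays risky at $t$. In that case $\lambda_t(\theta)\ge\Pr(\theta+e_t>k)$. Use primes for an independent copy of the noise. If $k$ is a ceiling at $t-1$, the expected gain at $t$ of an agent with posterior mean $\mu$ is at least
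\begin{equation}\label{eq:ceiling}
\mu-c+\Pr\big(\mu-e_t+e'_{t-1}>k\mid\A_t\big).
\end{equation}
Suppose $t$ is the first date of epoch $n\ge4$, and $k\ge c-1$ is a ceiling at $t-1$. The probability in \eqref{eq:ceiling} equals $1$ when $\mu>k+2s_{n-1}$. So $k+2s_{n-1}$ is a ceiling at $t$.

\textbf{Step 4: process I.} If $\lambda_0\ge5/8$, then $c-5/8$ is a ceiling at date $1$. Let $t-1$ and $t$ both lie in epoch $n$, and let $k\ge c-5/8$ be a ceiling at $t-1$. The variables $Y_n,Y_n'$ are iid and independent of $\A_t$, and they tie with probability $1/4$. So for $\mu>k+2s_{n+1}$, the probability in \eqref{eq:ceiling} is at least $\Pr(Y_n\le Y_n')=5/8$. Thus $k+2s_{n+1}$ is a ceiling at $t$. Together with Step 3, this shows that the total rise of the ceiling is at most
\[
\sum_{n\ge3}\Big(\frac{2s_{n+1}}{s_n}+2s_n\Big)<\frac1{48}+\frac1{128}<\frac1{16}.
\]
So $c-9/16$ is a ceiling at every date, and $\lambda_t(\theta)\to1$ for $\theta>c-9/16$.

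\textbf{Step 5: process II.} Fix any shock and $\delta\in(0,1/4)$, and put $k^*:=c-1/2+2\delta$. Consider epochs $n\ge4$ that begin after the shock and satisfy $2s_{n+1}\le\delta s_n$. Let $t-1$ and $t$ both lie in such an epoch. The variable $Y_n'$ is uniform on $[-1/2,1/2]$, while $|Y_n|\le1/2$ and $\Ex[Y_n\mid\A_t]=0$. So for $\mu>k-\delta s_n$, the probability in \eqref{eq:ceiling} is at least
\[
\Pr(Y_n'\ge Y_n+2\delta\mid\A_t)\ge\Ex\big[\tfrac12-Y_n-2\delta\mid\A_t\big]=\tfrac12-2\delta .
\]
Thus, if $k$ is a ceiling at $t-1$, then $\max\{k-\delta s_n,k^*\}$ is a ceiling at $t$.

Start from $c$, which is always a ceiling. The ceiling rises by $2s_{n-1}$ at the start of epoch $n$. During the epoch it falls by $\delta(1-s_n)$, unless it reaches $k^*$ first. It therefore equals $k^*$ at the end of every sufficiently late epoch, and it converges to $k^*$. Since $\delta$ is arbitrary, $\lambda_t(\theta)\to1$ for $\theta>c-1/2$. The properties of $Y_n$ and $R_n$ used here and in Step 3 are unchanged by a change of sign. So reflection gives $\lambda_t(\theta)\to0$ for $\theta<c-1/2$. This gives part (iii).
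\end{proof}

\end{document}
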